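\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ph}{\varphi}
\newcommand{\Ma}{\mathfrak{M}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\Sing}{\mathcal{S}_{3}(n)}
\allowdisplaybreaks

\begin{document}

\begin{center}
\begin{large}
\textsc{A Short Proof of Halupczok's Theorem on Three Primes in
Independent Arithmetic Progressions}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Halupczok proved that the asymptotic formula for the equation
$n=p_1+p_2+p_3$ in primes $p_j\equiv a_j\ (q_j)$ holds on average over
$q_1,q_2\le n^{1/2}(\log n)^{-\vartheta}$, uniformly in the residues and
in $q_3\le(\log n)^{\theta}$. We give a short and complete proof from the
Bombieri--Vinogradov theorem and Vinogradov's exponential sum estimate.
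On the minor arcs, one weighted Cauchy--Schwarz inequality deals with
both large moduli at once.
\end{abstract}

\section{Introduction and results}

\subsection{The setting}

Throughout, $n$ is a large integer, $L:=\log n$, and $a_j$ is a reduced
residue modulo $q_j$ for $j=1,2,3$. The representations of $n$ by three
primes from these classes are measured by
\[
  J_3(n):=\sum_{\substack{m_1+m_2+m_3=n\\ m_j\equiv a_j\,(q_j)}}
  \Lambda(m_1)\Lambda(m_2)\Lambda(m_3).
\]
To describe the expected value, put, for $\xi\in\mathbb{Q}/\mathbb{Z}$
with exact denominator $r$,
\begin{equation}\label{gamma}
  \gamma_j(\xi):=\frac{c_j(\xi)}{\ph([q_j,r])},\qquad
  c_j(\xi):=\sum_{\substack{k \bmod r,\ (k,r)=1\\ k\equiv a_j\,((q_j,r))}}
  e(k\xi).
\end{equation}
By the Chinese Remainder Theorem, these $k$ correspond to the
$\ph([q_j,r])/\ph(q_j)$ reduced classes modulo $[q_j,r]$ contained in
$a_j \bmod q_j$. The main term $H(n)$ and the singular series $\Sing$ are
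defined by
\begin{equation}\label{series}
  H(n)=\frac{n^2\Sing}{2\ph(q_1)\ph(q_2)\ph(q_3)}
  :=\frac{n^2}{2}\sum_{\xi\in\mathbb{Q}/\mathbb{Z}}
  (\gamma_1\gamma_2\gamma_3)(\xi)\,e(-n\xi).
\end{equation}
This is the series of \cite{Hal}, and it converges absolutely by
paragraph~\ref{tail}. In \cite{Hal} it is replaced by $0$ when
$n\not\equiv a_1+a_2+a_3 \bmod (q_1,q_2,q_3)$. Lemma~\ref{positive} shows
that it vanishes in that case anyway.

\begin{theorem}\label{main}
For $A,\theta>0$ let $\vartheta=\vartheta(A,\theta):=32A+8\theta+325$ and
$Q:=n^{1/2}L^{-\vartheta}$. Then, uniformly in $q_3\le L^{\theta}$ and $a_3$,
\[
  \sum_{q_1,q_2\le Q}\ \max_{a_1,a_2}\,
  \left|J_3(n)-\frac{n^2\Sing}{2\ph(q_1)\ph(q_2)\ph(q_3)}\right|
  \ll_{A,\theta}\frac{n^2}{L^{A}}.
\]
\end{theorem}

This contains Theorem 1 of Halupczok \cite{Hal}, which bounds the smaller
expression $\sum_{q_2}\max_{a_2}\sum_{q_1}\max_{a_1}$. As in \cite{Hal}, a
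triple $a_1,a_2,a_3$ is called \emph{admissible} if $\Sing>0$. Her
Theorem 2 is contained in the following consequence.

\begin{theorem}\label{cor}
Let $A,\theta>0$ and $Q:=n^{1/2}L^{-\vartheta}$, now with the larger value
$\vartheta=\vartheta(2A+\theta,\theta)$. Fix $q_3\le L^\theta$ and $a_3$.
For all but $O(QL^{-A})$ moduli $q_2\le Q$, the following holds for all
but at most $QL^{-A}$ moduli $q_1\le Q$: whenever $a_1,a_2,a_3$ is
admissible, $n$ is a sum of three primes $p_j\equiv a_j\ (q_j)$.
\end{theorem}

\textbf{Earlier proofs.}
The statements are known, and our contribution is the proof. In
\cite{Hal} the minor arcs require a large sieve lemma built on an identity
of Montgomery, a second major arc analysis for the binary problem, and an
estimate of Balog. The later paper \cite{Hal2} has a simpler substitute
for the sieve lemma, and combines it with Kawada's theorem on the binary
problem.

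The closest work, and the shortest earlier argument known to us, is
Tolev's \cite{Tol}. For fixed $a_3$ he already has both maxima inside the
sum. He also allows a weighted sum over $q_3$ up to almost $n^{1/3}$
inside the absolute value, which we do not consider. For the major arcs he
refers to earlier papers, among them \cite{Hal}. On the minor arcs he
reaches essentially the bound of our Lemma~\ref{key}, with an extra
logarithm, by way of a double integral over the minor arcs and the Fourier
expansion of a kernel $\min(X,\|\alpha\|^{-1})$. Here that bound comes
from a single application of the Cauchy--Schwarz inequality. The summation
over $q_1,q_2$ which follows it in section~\ref{conclusion} is Tolev's,
and a version for one modulus is in \cite{Hal}.

On the major arcs we start from the usual approximation, as in \cite{Hal}.
But our arcs have equal lengths, so the singular integral factors out, and
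we sum over $q_1,q_2$ before summing the singular series. As a result, the
proof of Theorem~\ref{main} needs no Euler product and no table of local
factors.

\medskip
\textbf{Notation.}
We write $e(\alpha)=e^{2\pi i\alpha}$, $[q,r]$ for the least common
multiple, and $\tau$ for the divisor function. Maxima over residues run
over reduced residues. Integrals without limits are over
$\mathbb{R}/\mathbb{Z}$. Implied constants depend at most on $A$ and
$\theta$.

\subsection{Setting up the circle method}

We quote two classical results, see \cite[Chapters 28 and 25]{Dav}. The
Bombieri--Vinogradov theorem says that, for fixed $C>0$,
\begin{equation}\label{BV}
  \sum_{h\le n^{1/2}L^{-C-5}}\Delta(h)\ll_C \frac{n}{L^{C}},\qquad
  \Delta(h):=\max_{y\le n}\max_{(l,h)=1}
  \biggl|\sum_{\substack{m\le y\\ m\equiv l\,(h)}}\Lambda(m)
  -\frac{y}{\ph(h)}\biggr|.
\end{equation}
Vinogradov's estimate says that, if $(u,v)=1$ and $|\alpha-u/v|\le v^{-2}$,
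\begin{equation}\label{Vin}
  S(\alpha):=\sum_{m\le n}\Lambda(m)e(m\alpha)
  \ll\bigl(nv^{-1/2}+n^{4/5}+(nv)^{1/2}\bigr)L^4 .
\end{equation}

Put $B:=4A+\theta+40$ and $R:=L^B$, so that $\vartheta=8B+5$. Let
$\mathcal F$ be the set of $\xi\in\mathbb{Q}/\mathbb{Z}$ with denominator
at most $R$. The arcs $[\xi-R/n,\xi+R/n]$ with $\xi\in\mathcal F$ are
disjoint, and their union $\Ma$ has measure at most $2R^3/n$. Let $\mi$ be
its complement in $\mathbb{R}/\mathbb{Z}$. With
\[
  S_j(\alpha):=\sum_{\substack{m\le n\\ m\equiv a_j\,(q_j)}}
  \Lambda(m)e(m\alpha)
\]
we have
\[
  J_3(n)=\int (S_1S_2S_3)(\alpha)\,e(-n\alpha)\,d\alpha
  =J_3^{\Ma}(n)+J_3^{\mi}(n),
\]
the two parts being the integrals over $\Ma$ and $\mi$. The first part
gives the main term.

\begin{theorem}\label{major}
Under the assumptions of Theorem~\ref{main},
\[
  \sum_{q_1,q_2\le Q}\ \max_{a_1,a_2}\,
  \bigl|J_3^{\Ma}(n)-H(n)\bigr|\ll n^2L^{-A}.
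\]
\end{theorem}

This is proved in paragraphs \ref{approx} and \ref{tail}. Sections
\ref{lemma} to \ref{minor} treat the minor arcs and complete the proof of
Theorem~\ref{main}. Paragraph~\ref{discussion} and section~\ref{last} are
needed only for Theorem~\ref{cor}.

\section{The major arcs}

\subsection{Extracting the main term}\label{approx}

Let $M(\beta):=\sum_{m\le n}e(m\beta)$ and
\[
  D(q_j):=\max_{a_j}\ \max_{\xi\in\mathcal F}\ \max_{|\beta|\le R/n}
  \bigl|S_j(\xi+\beta)-\gamma_j(\xi)M(\beta)\bigr| .
\]
The function $D$ is the same for $j=1,2,3$.

\begin{lemma}\label{D}
We have $\sum_{q\le Q}D(q)\ll nR^{-4}$. In particular $D(q_3)\ll nR^{-4}$.
\end{lemma}

\begin{proof}
Let $\xi\in\mathcal F$ have denominator $r$, and put $h=[q_j,r]$. The class
$a_j \bmod q_j$ splits into $h/q_j\le R$ classes modulo $h$, and $e(m\xi)$
is constant on each. A prime power in one of the non-reduced classes is a
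power of a prime dividing $r$. So for integers $y\le n$,
\[
  \sum_{\substack{m\le y\\ m\equiv a_j\,(q_j)}}\Lambda(m)e(m\xi)
  =\gamma_j(\xi)\,y+O\bigl(R\Delta(h)+L^2\bigr).
\]
Inserting $e(m\beta)$ by partial summation multiplies the error by
$O(1+n|\beta|)=O(R)$. Hence $D(q)\ll R^2\sum_{k\le R}\Delta(kq)+RL^2$, and
\[
  \sum_{q\le Q}D(q)\ll R^3\sum_{h\le QR}\Delta(h)+QRL^2\ll nR^{-4}
\]
by \eqref{BV} with $C=7B$.
\end{proof}

Trivially $|\gamma_j|\le1/\ph(q_j)$, so both $S_j$ and $\gamma_jM$ are
$O(nL/q_j)$. Replacing the three factors one at a time, we get on the arc
around $\xi$
\[
  (S_1S_2S_3)(\xi+\beta)-(\gamma_1\gamma_2\gamma_3)(\xi)M(\beta)^3
  \ll n^2L^2\Bigl(\frac{D(q_1)}{q_2}+\frac{D(q_2)}{q_1}
  +\frac{D(q_3)}{q_1q_2}\Bigr).
\]
By Lemma~\ref{D}, the sum of the right side over $q_1,q_2\le Q$ is
$O(n^3L^4R^{-4})$. Integration over $\Ma$ therefore gives
\begin{equation}\label{first}
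  \sum_{q_1,q_2\le Q}\ \max_{a_1,a_2}\,\Bigl|J_3^{\Ma}(n)
  -I\sum_{\xi\in\mathcal F}(\gamma_1\gamma_2\gamma_3)(\xi)e(-n\xi)\Bigr|
  \ll\frac{n^2L^4}{R},
\end{equation}
where
\begin{equation}\label{I}
  I:=\int_{-R/n}^{R/n}M(\beta)^3e(-n\beta)\,d\beta
  =\frac{n^2}{2}+O\Bigl(\frac{n^2}{R^2}\Bigr).
\end{equation}
Indeed, the integral over $|\beta|\le1/2$ equals $\binom{n-1}{2}$, and
$|M(\beta)|\le1/|\beta|$ in that range.

\subsection{Completing the singular series}\label{tail}

We use the classical bound $|c_j(\xi)|\le1$. To check it, note that by the
Chinese Remainder Theorem $c_j(\xi)$ is a product of sums of the same form
with prime power denominators $p^s$. Such a sum is the Ramanujan sum
$\mu(p^s)$ if $p\nmid q_j$, and it has one term if $p^s\mid q_j$. In the
remaining case $k$ runs over a coset of a nonzero subgroup of
$\mathbb{Z}/p^s\mathbb{Z}$, and the sum is $0$.

There are $\ph(r)\le\ph([q_3,r])$ points $\xi$ with denominator $r$. So the
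sum of $|\gamma_1\gamma_2\gamma_3|$ over them is at most
$1/(\ph([q_1,r])\ph([q_2,r]))$. By \eqref{series} and \eqref{I},
\begin{equation}\label{second}
  H(n)-I\sum_{\xi\in\mathcal F}(\gamma_1\gamma_2\gamma_3)(\xi)e(-n\xi)
  \ll n^2\sum_{r\ge1}\frac{(r/R)^{1/2}}{\ph([q_1,r])\,\ph([q_2,r])},
\end{equation}
because $(r/R)^{1/2}$ exceeds $R^{-2}$ for all $r$ and exceeds $1$ for
$r>R$. Write $q=dk$ with $d=(q,r)$. Then
$\ph([q,r])=\ph(kr)\ge\ph(k)\ph(r)$, whence
\[
  \sum_{q\le Q}\frac1{\ph([q,r])}
  \le\frac{\tau(r)}{\ph(r)}\sum_{k\le Q}\frac1{\ph(k)}
  \ll\frac{\tau(r)L}{\ph(r)} .
\]
Thus the right side of \eqref{second}, summed over $q_1,q_2\le Q$, is
\[
  \ll\frac{n^2L^2}{R^{1/2}}\sum_{r\ge1}\frac{r^{1/2}\tau(r)^2}{\ph(r)^2}
  \ll\frac{n^2L^2}{R^{1/2}} .
\]
This shows that \eqref{series} converges absolutely, and together with
\eqref{first} it proves Theorem~\ref{major}. \hfill$\square$

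\subsection{The size of the singular series}\label{discussion}

Here we use the classical reading of a singular series as a limit of local
densities.

\begin{lemma}\label{positive}
Either $\Sing=0$ or $\Sing\ge1/2$. The first case holds if
$n\not\equiv a_1+a_2+a_3 \bmod (q_1,q_2,q_3)$.
\end{lemma}

\begin{proof}
Let $q_1q_2q_3\mid N$. Choose $X_1,X_2,X_3$ independently, with $X_j$
uniform on the reduced classes modulo $N$ that are $\equiv a_j\ (q_j)$. If
$N\xi=0$, then $e(X_j\xi)$ has mean $\ph(q_j)\gamma_j(\xi)$, by the remark
after \eqref{gamma}. By orthogonality, these $\xi$ contribute
\[
  \sigma_N:=N\cdot\mathbb{P}\bigl(X_1+X_2+X_3\equiv n\ (N)\bigr)
\]
to $\Sing$. So $\Sing=\lim_{k\to\infty}\sigma_{k!}$, which gives the second
assertion.

By the Chinese Remainder Theorem, $\sigma_N$ is the product over
$p^s\,\|\,N$ of the factors
$p^s\,\mathbb{P}(X_1+X_2+X_3\equiv n\ (p^s))$. If $p=2$, or if $p$ divides
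all $q_j$, then each $X_j$ is uniform on an additive coset in
$\mathbb{Z}/p^s\mathbb{Z}$. So is their sum, and the factor is $0$ or at
least $1$. Otherwise $p$ is odd and, by symmetry, we may assume
$p\nmid q_3$. The factor then equals
\[
  \frac{p}{p-1}\,\mathbb{P}\bigl(X_1+X_2\not\equiv n\ (p)\bigr).
\]
This probability is $0$ or $1$ if $p\mid(q_1,q_2)$, and at least
$(p-2)/(p-1)$ if not. So the factor is $0$ or at least $1-(p-1)^{-2}$.
Hence $\sigma_N$ is $0$ or at least $\prod_{k\ge2}(1-k^{-2})=1/2$, and the
same holds for the limit.
\end{proof}

\textbf{Remark.} For odd $n$, admissible triples exist. For each $p$ take
a $p$-adic unit $x_3$, equal to $a_3$ if $p\mid q_3$, and choose
$x_1=\pm1$ so that $x_2:=n-x_1-x_3$ is a unit. These numbers determine a
class $a_1$ for every $q_1$ and a class $a_2$ for every $q_2$. For these
classes all $\sigma_N$ are positive, so $\Sing\ge1/2$.

\section{A lemma using periodicity}\label{lemma}

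If an exponential sum is supported on one class modulo $q$, its absolute
value has period $1/q$. This is the only property of the two large
progressions that the next proof uses. (Dividing by a periodized square,
as we do in it, is familiar from the orthonormalization of translates in
wavelet theory.)

\begin{lemma}\label{key}
Let $U$ and $V$ be trigonometric polynomials with frequencies in
$\{1,\dots,n\}$. Suppose that those of $U$ lie in one class modulo $q_1$
and those of $V$ in one class modulo $q_2$. Then for every
$G\in L^2(\mathbb{R}/\mathbb{Z})$,
\[
  \Bigl(\int|UVG|\Bigr)^2\le\int|U|^2\cdot\int|V|^2\cdot
  \sum_{\substack{|t|<n\\ q_1\mid t,\ q_2\mid t}}
  \Bigl|\int|G(\alpha)|^2e(t\alpha)\,d\alpha\Bigr| .
\]
\end{lemma}

\begin{proof}
We may assume $V\ne0$. The weight
\[
  W(\alpha):=\frac1{q_1}\sum_{b \bmod q_1}
  \Bigl|V\Bigl(\alpha+\frac b{q_1}\Bigr)\Bigr|^2
\]
is then positive outside a finite set, and by Cauchy--Schwarz
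\[
  \Bigl(\int|UVG|\Bigr)^2\le\int\frac{|U|^2}{W}\,|V|^2\cdot\int W|G|^2 .
\]
Since $|U|^2/W$ has period $1/q_1$, the first integral on the right does
not change if the factor $|V(\alpha)|^2$ is replaced by
$|V(\alpha+b/q_1)|^2$. Averaging over $b$ turns this factor into $W$, so
the integral equals $\int|U|^2$.

For the second integral, write $|V(\alpha)|^2=\sum_t w_te(t\alpha)$. Only
$t$ with $|t|<n$ and $q_2\mid t$ occur, and $|w_t|\le\int|V|^2$. The
average $W$ consists of those terms for which also $q_1\mid t$.
Integrating them against $|G|^2$ gives the claim.
\end{proof}

\section{Deduction of Theorem \ref{main}}\label{conclusion}

We need one bound for $S_3$, which is proved in the next section.

\begin{lemma}\label{sup}
For $q_3\le L^\theta$ and $\alpha\in\mi$ we have
$S_3(\alpha)\ll nL^{-2A-16}$.
\end{lemma}

Put
\[
  \rho(t):=\int_{\mi}|S_3(\alpha)|^2e(t\alpha)\,d\alpha,\qquad
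  K(q_1,q_2):=\sum_{\substack{|t|<n\\ q_1\mid t,\ q_2\mid t}}|\rho(t)| .
\]
Neither depends on $a_1$ or $a_2$. Parseval's identity gives
$\int|S_j|^2\ll nL^2/q_j$. So Lemma~\ref{key}, with $U=S_1$, $V=S_2$ and
$G=S_3\mathbf 1_{\mi}$, yields
\begin{equation}\label{pair}
  \max_{a_1,a_2}|J_3^{\mi}(n)|
  \ll nL^2\Bigl(\frac{K(q_1,q_2)}{q_1q_2}\Bigr)^{1/2}.
\end{equation}
Further $\rho(0)\ll nL^2$, and by Parseval's identity and Lemma~\ref{sup},
\[
  \sum_t|\rho(t)|^2=\int_{\mi}|S_3|^4\ll n^3L^{-4A-30}.
\]
A given $t\ne0$ occurs in $K(q_1,q_2)$ for at most $\tau(|t|)^2$ pairs.
Cauchy--Schwarz and the elementary bound
$\sum_{t\le n}\tau(t)^4\ll nL^{15}$ give
\begin{align*}
  \sum_{q_1,q_2\le Q}K(q_1,q_2)
  &\le Q^2\rho(0)+\sum_{0<|t|<n}\tau(|t|)^2|\rho(t)|\\
  &\ll n^2L^{2-2\vartheta}+\bigl(nL^{15}\cdot n^3L^{-4A-30}\bigr)^{1/2}
  \ll n^2L^{-2A-6}.
\end{align*}
Finally we sum \eqref{pair}, using Cauchy--Schwarz and
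$\sum_{q_1,q_2\le Q}(q_1q_2)^{-1}\ll L^2$:
\[
  \sum_{q_1,q_2\le Q}\ \max_{a_1,a_2}|J_3^{\mi}(n)|
  \ll nL^2\cdot L\cdot nL^{-A-3}=n^2L^{-A}.
\]
With Theorem~\ref{major}, this proves Theorem~\ref{main}. \hfill$\square$

\section{The third sum on the minor arcs}\label{minor}

\begin{proof}[Proof of Lemma \ref{sup}]
Detecting the congruence by additive characters, we have
\[
  S_3(\alpha)=\frac1{q_3}\sum_{b \bmod q_3}e\Bigl(-\frac{a_3b}{q_3}\Bigr)
  S\Bigl(\alpha+\frac b{q_3}\Bigr).
\]
For each $b$, Dirichlet's theorem gives a reduced fraction $u/v$ with
$1\le v\le n/R$ and $|\alpha+b/q_3-u/v|\le R/(vn)\le v^{-2}$. The fraction
$u/v-b/q_3$ lies within $R/n$ of $\alpha\in\mi$, so it is not in
$\mathcal F$. Hence $vq_3>R$, and \eqref{Vin} gives
\[
  S\Bigl(\alpha+\frac b{q_3}\Bigr)\ll nL^4\Bigl(\frac{q_3}{R}\Bigr)^{1/2}
  \le nL^{-2A-16}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{cor}}\label{last}

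Call a pair $q_1,q_2\le Q$ \emph{bad} if some admissible triple
$a_1,a_2,a_3$, with the given $a_3$, allows no representation of $n$ by
primes. For such a triple, every nonzero term of $J_3(n)$ has a variable
$m_j=p^k$ with $k\ge2$. That variable has $O(n^{1/2})$ possible values. One
of the other two variables is $m_1$ or $m_2$, and choosing it determines
the third. Therefore
\[
  J_3(n)\ll n^{1/2}\Bigl(\frac n{q_1}+\frac n{q_2}\Bigr)L^3
  \ll\frac{n^2L^{3-\vartheta}}{q_1q_2}.
\]
On the other hand $H(n)\ge n^2/(4q_1q_2L^\theta)$ by Lemma~\ref{positive}.
As $\vartheta>\theta+3$ and $n$ is large, we get
$|J_3(n)-H(n)|\ge n^2/(8Q^2L^\theta)$.

By Theorem~\ref{main} with $2A+\theta$ in place of $A$, there are thus
$O(Q^2L^{-2A})$ bad pairs. So only $O(QL^{-A})$ moduli $q_2$ form a bad
pair with more than $QL^{-A}$ moduli $q_1$. \hfill$\square$

\end{document}
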